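\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbf Z}}
\def\N{{\mathbf N}}
\def\T{{\mathbf T}}
\def\E{{\mathbf E}}
\def\Var{\mathop{\rm Var}}
\def\eps{\varepsilon}
\title{Analytic Weak Limits, Bounded Constructions,\\ and Simple Spectrum of Tensor Products of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

For every weakly mixing bounded rank-one construction $T$ we prove that the product $T\otimes T^2\otimes T^3\otimes\dots$ and all symmetric powers of $T$ have simple spectrum. This answers three questions of Ryzhikov, one of them about Chacon's map. The proof rests on a general criterion, which also applies to three-interval exchanges of bounded type.

\section{Introduction}

Ryzhikov \cite{R1} showed that distinct positive powers of a weakly mixing bounded construction are disjoint. In Problems 5, 6 and 7 of that paper he asked about a much stronger, spectral, independence. Do the symmetric powers of a mildly mixing bounded construction have simple spectrum? Is the spectrum of $T\otimes T^2\otimes T^3\otimes\dots$ simple for Chacon's map? Is it simple for every mildly mixing bounded construction? We answer all three questions positively, and weak mixing suffices.

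We write $T$ also for the operator $g\mapsto g\circ T$, and $T_0$ for its restriction to functions of zero mean.

\medskip
{\bf THEOREM 1.} {\it If $T$ is a weakly mixing bounded construction, then the operator
$$\exp(T_0\oplus T_0^2\oplus T_0^3\oplus\dots)=\bigoplus_{(n_k)}\ T_0^{\odot n_1}\otimes (T_0^2)^{\odot n_2}\otimes (T_0^3)^{\odot n_3}\otimes\dots$$
has simple spectrum. The sum is over all finitely supported sequences of nonnegative integers.}

\medskip
{\bf COROLLARY.} {\it For such $T$, the product $T\otimes T^2\otimes T^3\otimes\dots$ and all the powers $T^{\odot n}$ have simple spectrum. On functions of zero mean, the Cartesian power $T^{\times n}$ has the set of multiplicities $\{n,\ n(n-1),\ \dots,\ n!\}$.}

\medskip
Indeed, the operators in the first sentence are parts of the operator in Theorem 1. The operator of $T^{\times n}$ contains $\binom nm$ copies of $T_0^{\otimes m}$; these powers are pairwise spectrally disjoint and have homogeneous multiplicity $m!$. Weak mixing is necessary, since otherwise $T\times T^2$ is not even ergodic.

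For Chacon's map, the disjointness of convolution powers of the spectral type is due to Prikhod'ko and Ryzhikov \cite{PR}, and the simplicity of the symmetric powers to Ageev \cite{A}. For weakly mixing bounded constructions, El Abdalaoui, Lema\'nczyk and de la Rue \cite{ALR} proved the spectral disjointness of powers; see also \cite{R2}. Transformations with simple spectrum of the products considered here were built in \cite{R3,R4} by prescribing convenient weak limits. For the use of analytic weak limits in such problems see also \cite{KP,LP}. In our setting the limits cannot be prescribed. They are complicated already for Chacon's map \cite{JPRR}, and in general they need not be polynomials in $T$.

Theorem 1 expresses a property of the spectral type, which we call {\it freeness} (Section 3): a product $z_1^{k_1}\cdots z_n^{k_n}$ of typical points of the spectrum determines its factors and their exponents. We also prove this property for a class of geometric examples.

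\medskip
{\bf THEOREM 2.} {\it Let $\alpha$ be an irrational number with bounded partial quotients, and let $\beta\in(0,1)$, $\beta\notin\Z+\alpha\Z$. Let $T$ be the integral automorphism over the rotation by $\alpha$ with roof $1+{\bf 1}_{[0,\beta)}$. Then the maximal spectral type of $T_0$ is continuous and free.}

\medskip
One step of Rauzy induction represents a minimal exchange of three intervals with permutation $(3,2,1)$ as an integral automorphism over a rotation with a roof of this form. Disjointness of powers of such exchanges was studied in \cite{CE}.

The method is as follows. Suppose $T^{kn_j}\to F_k(T)$ for all $k$, with analytic $F_k$. A coincidence $\prod z_i^{k_i}=\prod w_i^{l_i}$ in the spectrum forces
$$\sum_i\log F_{k_i}(z_i)=\sum_i\log F_{l_i}(w_i).$$
We show that these equations hold identically on an analytic manifold. There they are abelian relations in the sense of web geometry, and a web with distinct foliations has only a finite-dimensional space of such relations. So if the functions $\log F_k$ span an infinite-dimensional space, each $z_i$ must be a function of a single $w_{i'}$. This leaves only the equations $z^k=cw^l$, which we treat directly. We never have to compute the limits, or to find a family of them that separates points.

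\section{Rank-one constructions and their weak limits}

A rank-one construction is given by a height $h_1$, cut numbers $r_j\ge2$, and spacer numbers $s_j(0),\dots,s_j(r_j-1)\geq 0$. At stage $j$ a tower of $h_j$ levels is cut into $r_j$ equal columns, $s_j(i)$ new levels are put over column $i$, and the columns are stacked from left to right. Thus $h_{j+1}=r_jh_j+\sum_i s_j(i)$. We assume that the total measure is finite and normalize it. The resulting transformation $T$ is ergodic and has simple spectrum. The construction is {\bf bounded} if $r_j\le r$ and $s_j(i)\le s$ for all $j,i$. Chacon's classical and modified maps have the spacers $(0,1)$ and $(0,1,0)$ at every stage.

\medskip
{\bf The spacer cocycle.} Let $R$ be the odometer on $\Omega_a=\prod_{t\ge a}\{0,\dots,r_t-1\}$, with the uniform measure. Put
$$Y_a(x)=s_a(x_a)+s_{a+1}(x_{a+1})+\dots+s_t(x_t),$$
where $t$ is the first index with $x_t\ne r_t-1$. Then $T$ is the integral automorphism over $\Omega_a$ with roof $h_a+Y_a$. Write $S_mY=\sum_{i<m}Y\circ R^i$ and
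$$F_{a,m}(z)=\E\, z^{S_mY_a},\qquad F_{a,0}=1 .$$
These definitions make sense for any sequence of parameters, including a two-sided one. For bounded parameters, ${\bf P}(Y_a>sL)\le 2^{-L}$, so $F_{a,m}$ is holomorphic in a disc of radius greater than 1.

Let $a<b$ and $M=r_a\cdots r_{b-1}$. Write $x=(x',x'')$, where $x'\in\{0,\dots,M-1\}$ is the number formed by the digits $x_a,\dots,x_{b-1}$, and $x''\in\Omega_b$. Then
\begin{equation}\label{split}
Y_a(x)=W(x')+{\bf 1}_{\{x'=M-1\}}Y_b(x''),\qquad W(M-1)=\sum_{a\le t<b}s_t(r_t-1),
\end{equation}
with $W\ge0$. Put $C=\sum_{x'}W(x')$ and $W_v(x')=\sum_{i<v}W(x'+i \bmod M)$. Counting the visits of an orbit to $\{x'=M-1\}$, we get for $u\ge0$ and $0\le v\le M$
\begin{equation}\label{sum}
S_{uM+v}Y_a(x)=uC+W_v(x')+S_{u+\kappa}Y_b(x''),\qquad \kappa={\bf 1}_{\{x'\ge M-v\}}.
\end{equation}
Hence
\begin{equation}\label{rec}
F_{a,uM+v}=z^{uC}\,(A\,F_{b,u}+B\,F_{b,u+1}),
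\end{equation}
where the polynomials
$$A=\frac1M\sum_{x'<M-v}z^{W_v(x')},\qquad B=\frac1M\sum_{x'\ge M-v}z^{W_v(x')}$$
do not depend on $u$.

For bounded parameters, (\ref{sum}) shows that $\Var S_MY_a=\Var Y_b$ is uniformly bounded. Every $N$ is a sum of $O(1+\log N)$ numbers $1,\ r_a,\ r_ar_{a+1},\dots$, so
\begin{equation}\label{var}
\Var S_NY_a=O\big((1+\log N)^2\big).
\end{equation}

Call a stage $t$ {\bf flat} if
$$s_t(0)=\dots=s_t(r_t-2)=s_t(r_t-1)+s_{t+1}(0).$$
All these numbers are values taken by $Y_t$ with positive probability, so $Y_t$ is nonconstant when $t$ is not flat. If the stages $a,\dots,b-1$ are flat, then
\begin{equation}\label{flat}
W(x')=s_a(0)\ \ \hbox{for } x'<M-1,\qquad W(M-1)=s_a(0)-s_b(0).
\end{equation}
If all stages from $a$ on are flat, then $Y_a$ is constant and $T$ has discrete spectrum. So a weakly mixing construction has infinitely many nonflat stages.

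\medskip
{\bf Weak limits.} The next lemma is known (see \cite{FL,ALR}); we include its short proof.

\medskip
{\bf LEMMA 1.} {\it Let $T$ be the integral automorphism over an ergodic $R$ with an integrable roof $f$. Suppose that $R^{q_j}\to I$ and that, for some integers $c_j$, the functions $\xi_j=S_{q_j}f-c_j$ converge in law to an integer-valued $\xi$. Then $T^{-c_j}\to\sum_y{\bf P}(\xi=y)T^y$ weakly.}

\medskip
Proof. We have $T^{c_j+\xi_j(x)}(x,t)=(R^{q_j}x,t)$ whenever $t<f(R^{q_j}x)$. Since $R^{q_j}\to I$ and the $\xi_j$ are tight, for bounded $g$ this gives
$$T^{c_j}g-\sum_y{\bf 1}_{\{\xi_j=y\}}T^{-y}g\to0\quad\hbox{in }L_2 .$$
Further, $\xi_j\circ R-\xi_j=f\circ R^{q_j}-f\to0$ in measure. So the sets $\{\xi_j=y\}$ are asymptotically invariant, and by ergodicity their indicators converge weakly to ${\bf P}(\xi=y)$. Thus $T^{c_j}\to\sum_y{\bf P}(\xi=y)T^{-y}$. Take adjoints. $\Box$

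\medskip
A two-sided sequence $\omega$ of parameters is a {\it limit sequence} of $T$ if $(r_{j+t},s_{j+t})_{t\in\Z}\to\omega$ coordinatewise along some stages $j\to\infty$. The limit sequences of a bounded construction form a compact shift-invariant set.

\medskip
{\bf LEMMA 2.} {\it Let $\omega$ be a bounded limit sequence of $T$, and let the functions $F_{a,m}$ be built from $\omega$. Along the corresponding stages $j$,
$$T^{-mh_{j+a}}\to F_{a,m}(T)\qquad (a\in\Z,\ m\ge1).$$}

Proof. Take $f=h_1+Y_1$ and $q=r_1\cdots r_{j+a-1}$. By (\ref{sum}), $S_{mq}f=mh_{j+a}+S_mY_{j+a}$. Outside a set of measure at most $m2^{-L}$, the last sum is determined by the first $L$ digits and the parameters of those stages. So it converges in law to the sum $S_mY_a$ built from $\omega$. Since $R^{mq}\to I$, Lemma 1 applies. $\Box$

\section{Relations in the spectrum}

Let $\sigma$ be a continuous probability measure on the unit circle $\T$. A {\bf relation} is a nonzero finite measure $\lambda$ on $\T^n\times\T^{n'}$, $n,n'\geq 1$, whose two projections are absolutely continuous with respect to $\sigma^{\otimes n}$ and $\sigma^{\otimes n'}$, and such that
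\begin{equation}\label{rel}
z_1^{k_1}\cdots z_n^{k_n}=c\,w_1^{l_1}\cdots w_{n'}^{l_{n'}}\qquad\lambda\hbox{-a.e.}
\end{equation}
Here the exponents are fixed positive integers and $c\in\T$ is a constant. The relation is {\it trivial} if almost everywhere the lists of pairs $(k_i,z_i)$ and $(l_i,w_i)$ coincide up to order. We call $\sigma$ {\bf free} if all its relations are trivial.

Let $V$ be multiplication by $z$ in $L_2(\sigma)$. {\it If $\sigma$ is free, then $\exp(V\oplus V^2\oplus\dots)$ has simple spectrum.} Indeed, apart from the constants, this operator is multiplication by $\pi=\prod z_i^{k_i}$ on the space of finite unordered lists of pairs $(k_i,z_i)$. This space carries a weighted sum of the images of the measures $\sigma^{\otimes n}$. Its relatively independent square over $\pi$ is a countable sum of images of relations, so it lies on the diagonal. Hence $\pi$ is injective on a set of full measure. The distribution of $\pi$ is continuous, so the constants add no multiplicity.

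An {\bf analytic limit} of $\sigma$ is a sequence $(F_k)_{k\ge1}$ of real-analytic complex functions on $\T$, none identically zero, such that for some integers $n_j$
$$z^{kn_j}\to F_k\quad\hbox{weakly in }L_2(\sigma)\hbox{ for every }k.$$
Let ${\cal L}_k$ be the linear span of the meromorphic functions $F_k'/F_k$, taken over all analytic limits.

\medskip
{\bf THEOREM 3.} {\it A continuous measure $\sigma$ is free if

{\rm (A)} $\dim{\cal L}_k=\infty$ for every $k$, and

{\rm (B)} all relations with $n=n'=1$ are trivial.}

\medskip
We need three lemmas.

\medskip
{\bf LEMMA 3.} {\it Let $\lambda$ be a relation, $(F_k)$ an analytic limit, and $\gamma$ a limit point of $c^{n_j}$. Then
\begin{equation}\label{trans}
\prod_iF_{k_i}(z_i)=\gamma\prod_iF_{l_i}(w_i)\qquad\lambda\hbox{-a.e.}
\end{equation}}

Proof. The functions $\prod z_i^{k_in_j}$ converge to $\prod F_{k_i}(z_i)$ in the weak$^*$ topology of $L_\infty(\sigma^{\otimes n})$. For bounded $g$ the first projection of $g\lambda$ is absolutely continuous, so they also converge weakly in $L_2(\lambda)$. The same holds for $w$. Raise (\ref{rel}) to the power $n_j$ and pass to the limit. $\Box$

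\medskip
{\bf LEMMA 4.} {\it Let $\lambda$ be a nonzero finite measure on $\T^n\times\T^{n'}$ with absolutely continuous projections, as above. There is an analytic submanifold $\cal M$, analytically diffeomorphic to a ball, with $\lambda({\cal M})>0$ and the following properties.

{\rm (i)} An analytic function on $\cal M$ that vanishes on a set of positive measure vanishes identically.

{\rm (ii)} The projections of $\cal M$ to $\T^n$ and $\T^{n'}$ have ranks $n$ and $n'$ on a dense open subset.}

\medskip
Proof. Among the analytic submanifolds of positive measure choose one of least dimension. Let $\cal M$ be a coordinate ball of positive measure in it. Let $g\not\equiv0$ be real-valued and analytic on $\cal M$. Each zero of $g$ has finite order, so it lies on one of the countably many hypersurfaces $\{\partial^\nu g=0,\ d\,\partial^\nu g\ne0\}$. These are null by minimality, which proves (i).

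Let $\rho$ be the maximal rank of the projection to $\T^n$. The rank equals $\rho$ on a dense open set, which has full measure in $\cal M$ by (i). Suppose $\rho<n$. By the constant rank theorem, the image of this set is covered by countably many submanifolds of dimension $\rho$. Locally each of them lies in the graph of one coordinate as a function of the others. Since $\sigma$ is continuous, they are $\sigma^{\otimes n}$-null by Fubini's theorem. This contradicts $\lambda({\cal M})>0$. The second projection is treated in the same way. $\Box$

\medskip
The third lemma is Abel's classical elimination method (see \cite{PP}).

\medskip
{\bf LEMMA 5.} {\it Let $u,v_1,\dots,v_N$, $N\ge1$, be real-valued analytic functions on a ball, with $du\wedge dv_i\not\equiv0$ for each $i$. Consider the analytic functions $\varphi$ of one variable such that
$$\varphi(u)=\psi_1(v_1)+\dots+\psi_N(v_N)$$
for some analytic $\psi_i$. They form a space of dimension less than $2^N$.}

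\medskip
Proof. On a smaller ball choose analytic vector fields $D_i$ with $D_iv_i=0$ and with $D_iu$ nowhere zero. We transform the equation step by step, keeping it in the form
$$\sum_{t\le d}b_t\,\varphi^{(t)}(u)=\sum_i\sum_t a_{i,t}\,\psi_i^{(t)}(v_i).$$
The coefficients are analytic functions on a ball, they do not depend on $\varphi$ or the $\psi_i$, and $b_d$ is nowhere zero.

Take the least $i$ that has a coefficient $a_{i,t}\not\equiv0$. Shrink the ball so that this coefficient has no zeros, divide by it, and apply $D_i$. The chosen term disappears, and no new derivatives of $\psi_i$ appear. The order of each remaining $\psi_{i'}$ rises by at most one. The order $d$ rises by exactly one, with leading coefficient $b_d(D_iu)/a_{i,t}$.

After $e$ steps each $\psi_i$ occurs in at most $e+1$ terms, so it can be removed in $e+1$ further steps. The right side therefore vanishes after at most $2^N-1$ steps. Restrict the equation to a curve parametrized by $u$. We obtain a linear differential equation for $\varphi$, of order less than $2^N$ and with nonvanishing leading coefficient. By analyticity, $\varphi$ is determined by its restriction to the corresponding interval. $\Box$

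\medskip
{\bf Proof of Theorem 3.} Suppose that $\lambda$ is a nontrivial relation. Restricting it, we may assume that the two lists differ almost everywhere. Take $\cal M$ from Lemma 4. Let $\theta_i$ and $\eta_i$ be real analytic branches of the arguments of $z_i$ and $w_i$ on $\cal M$. By (i), equation (\ref{rel}) and all the equations (\ref{trans}) hold identically on $\cal M$. By (ii), on a dense open set the forms $d\theta_i$ are linearly independent, and so are the forms $d\eta_i$.

We claim that $d\theta_1\wedge d\eta_i\equiv0$ for some $i$. Suppose not, and put $N=n+n'-1$. By (A), choose $2^N$ analytic limits whose functions $F_{k_1}'/F_{k_1}$ are linearly independent. Choose a ball in $\cal M$ on which none of the factors in the corresponding equations (\ref{trans}) vanishes, and take logarithms. We get $2^N$ linearly independent functions $\varphi(\theta)=\log F_{k_1}(e^{i\theta})$ that satisfy the equation of Lemma 5. Here $u=\theta_1$, and the $v$'s are the other $N$ arguments. This is impossible.

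The same reasoning applies to every $\theta_i$ and every $\eta_i$. By the linear independence, the resulting correspondence between the two sets of forms is a bijection. So $n=n'$, and after renumbering, $d\eta_i=g_i\,d\theta_i$ on a dense open set. From (\ref{rel}) we get $\sum_i(k_i-l_ig_i)\,d\theta_i=0$. Therefore $k_i\,d\theta_i=l_i\,d\eta_i$ for each $i$, that is,
$$z_i^{k_i}=c_iw_i^{l_i}\quad\hbox{on }{\cal M}$$
with constants $c_i$. The image of $\lambda|_{\cal M}$ under $(z_i,w_i)$ is thus a relation between two points. By (B), $k_i=l_i$ and $z_i=w_i$ almost everywhere on $\cal M$. So the lists coincide on a set of positive measure, a contradiction. $\Box$

\medskip
{\bf Two remarks on the hypotheses.} The first helps to check (A).

\medskip
{\bf LEMMA 6.} {\it Infinitely many distinct polynomials of bounded degree, all equal to $1$ at $z=1$, have logarithmic derivatives spanning an infinite-dimensional space.}

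\medskip
Proof. Otherwise the poles of these derivatives lie in a finite set. This leaves finitely many possibilities for the zeros and their multiplicities. $\Box$

\medskip
The second concerns (B). Consider a relation $z^k=cw^l$, and write $k=dp$, $l=dq$ with $p,q$ coprime. This curve consists of $d$ circles $t\mapsto(z_0t^q,w_0t^p)$. Fix a circle of positive measure. The measure has no atoms, so Lemma 3 and analyticity give, for every analytic limit,
\begin{equation}\label{circle}
F_k(z_0t^q)=\gamma F_l(w_0t^p)\quad\hbox{for all }t\in\T,\qquad|\gamma|=1 .
\end{equation}
If $p=q=1$, the circle has the form $z=\zeta w$. The restriction of $\lambda$ to it is then a relation with exponents 1, so
\begin{equation}\label{rot}
F_1(\zeta w)=\gamma F_1(w)\quad\hbox{for all }w\in\T,
\end{equation}
where $\gamma$ is any limit point of $\zeta^{n_j}$. To verify (B), it suffices to show that always $p=q=1$ and $\zeta=1$.

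\section{Bounded constructions have many analytic limits}

By Lemma 2, each bounded limit sequence $\omega$ and each pair $a,m$ give an analytic limit $(F_{a,km})_{k\ge1}$ of the spectral type of $T_0$. So condition (A) will follow from the next statement.

\medskip
{\bf LEMMA 7.} {\it Let $\Lambda$ be a closed shift-invariant set of two-sided parameter sequences with common bounds $r,s$. Suppose that some $\omega\in\Lambda$ has a nonflat stage. Then for every $k$ the functions $F_{a,km}'/F_{a,km}$, where $\omega\in\Lambda$, $a\in\Z$, $m\ge1$, span an infinite-dimensional space.}

\medskip
Proof. Let $\cal L$ be this span with the function $1/z$ added. It suffices to show that $\dim{\cal L}=\infty$. We first observe that $\Lambda$ contains a sequence of one of three types.

\smallskip
I. All negative stages are flat, and stage 0 is not.

II. The nonflat stages occur with bounded gaps in $\Z$, and $\sum_{t<0}s_t(r_t-1)=\infty$.

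III. The nonflat stages occur with bounded gaps in $\Z$, and $s_t(r_t-1)=0$ for all $t$.
\smallskip

Indeed, take $\omega$ with a nonflat stage 0. If its past contains arbitrarily long runs of flat stages, a limit of its shifts has type I. Otherwise a limit of its shifts into the past has nonflat stages with bounded gaps. If that sequence is not of type II, a further such limit has type III.

Below we use (\ref{rec}) with $b=0$, $v=k$ and $a\to-\infty$, so that $M\to\infty$. We write $Y=Y_0$ and $F_u=F_{0,u}$.

\medskip
{\it Type I.} By (\ref{rec}) and (\ref{flat}),
$$F_{a,k}=z^{ks_a(0)}\Big(1+\frac kM\,\Phi\Big),\qquad\Phi=z^{-s_0(0)}F_1-1 .$$
The function $\Phi$ is nonconstant because $Y$ is. Hence $\cal L$ contains $\Phi'/(\Phi+M/k)$ for infinitely many $M$. These functions are linearly independent, by the uniqueness of partial fractions.

\medskip
{\it Types II and III.} We first find a positive multiple $u$ of $k$ such that
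\begin{equation}\label{neq}
F_{u+1}\ne F_uF_1 .
\end{equation}
Suppose there is none, and let $c(i)$ be the covariance of $Y$ and $Y\circ R^i$. Then $\Var S_{u+1}Y=\Var S_uY+\Var Y$, so $c(1)+\dots+c(u)=0$, for every positive multiple $u$ of $k$.

Apply this to $u=N$ and $u=N-k$, where $N=kr_0\cdots r_t$. Subtracting, we get $\sum_{0\le i<k}c(N-i)=0$. As $t\to\infty$ we have $R^N\to I$, and hence $c(0)+\dots+c(k-1)=0$. Together with the case $u=k$, this gives $c(k)=c(0)$, that is, $Y\circ R^k=Y$.

An $R^k$-invariant function is a combination of at most $k$ characters of the odometer, so it depends on finitely many digits. By (\ref{split}), $Y_b$ is then constant for all large $b$. Thus all large stages are flat, contrary to our assumption.

Fix $u$ satisfying (\ref{neq}). By (\ref{rec}) we have $F_{a,k}=A+BF_1$, and therefore
\begin{equation}\label{key}
z^{-uC}F_{a,uM+k}-F_uF_{a,k}=B\,(F_{u+1}-F_uF_1)\ne0 .
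\end{equation}
The three indices $uM+k$, $u$, $k$ are multiples of $k$.

For type II, put
$$G_a=\frac{z^{-uC}F_{a,uM+k}}{F_uF_{a,k}}=1+\frac{B\,(F_{u+1}-F_uF_1)}{F_uF_{a,k}} .$$
Then $G_a'/G_a\in{\cal L}$. Each sum $W_k(x')$ that occurs in $B$ contains the term $W(M-1)$. By (\ref{split}), the order of vanishing of $B$ at $z=0$ therefore tends to infinity. The order of $F_{a,k}$ at 0 stays bounded, because on $\{x'=0\}$ the sum $S_kY_a$ is at most $k^2s$ once $M>k$. So the orders of $G_a'/G_a$ at 0 are finite and unbounded. Functions with distinct orders are linearly independent, and $\dim{\cal L}=\infty$.

For type III, all the functions $Y_a$ and $W$ are bounded by $s$. So $F_{a,k}$ and $z^{-uC}F_{a,uM+k}=AF_u+BF_{u+1}$ are polynomials whose degrees are bounded independently of $a$. If $\dim{\cal L}<\infty$, then by Lemma 6 there are only finitely many of them. The left side of (\ref{key}) then runs through a finite set. But the right side is nonzero and tends to zero on $\T$, since $|B|\le k/M$. This is a contradiction. $\Box$

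\section{Relations between two points. Proof of Theorem 1}

Let $T$ be a weakly mixing bounded construction, $\sigma$ the maximal spectral type of $T_0$, and $\Lambda$ the set of limit sequences of $T$. Since $T$ has infinitely many nonflat stages, Lemma 7 applies to $\Lambda$ and gives (A). We now prove (B), in the notation of (\ref{circle}) and (\ref{rot}).

\medskip
{\bf The exponents are equal.} Suppose $p\ne q$, say $p>q$. Take any $\omega\in\Lambda$, any $a$, and $Y=Y_a$. Apply (\ref{circle}) to the limit $(F_{a,km})_k$ and compare the absolute values of the coefficients of powers of $t$. We see that
$$\frac1p\,S_{dpm}Y\quad\hbox{and}\quad\frac1q\,S_{dqm}Y$$
have the same law for every $m\geq 1$.

Fix a positive multiple $e$ of $d$. Applying this equality of laws $b$ times, we find that $p^{-b}S_{ep^b}Y$ and $q^{-b}S_{eq^b}Y$ have a common law. It is concentrated on $p^{-b}\Z\cap q^{-b}\Z=\Z$, and by (\ref{var}) its variance is $O(b^2p^{-2b})$. By Chebyshev's inequality, each of the sums $S_{ep^b}Y$ and $S_{eq^b}Y$ is constant outside a set of measure $O(b^2p^{-2b})$.

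Choose integers $0\le i,i'\le p^b$ with $ip^b-i'q^b=1$. Then
$$S_eY=S_{iep^b}Y-(S_{i'eq^b}Y)\circ R^e .$$
The right side is made of at most $2p^b$ translates of the two sums above. So it is constant outside a set of measure $O(b^2p^{-b})$. Letting $b\to\infty$, we conclude that $S_eY$ is constant.

Thus every $F_{a,dm}$ is a monomial. This contradicts Lemma 7 for the exponent $d$. Hence $p=q=1$.

\medskip
{\bf There is no rotation.} Apply (\ref{rot}) with $n_j=-h_j$, along stages that converge to a sequence $\omega\in\Lambda$. Comparing coefficients, we get
\begin{equation}\label{zeta}
\zeta^{h_j+y}\to1
\end{equation}
for every value $y$ that $Y_0$ takes with positive probability. For some $\omega$ there are two such values, so $\zeta$ is a root of unity.

Every sequence of stages has a subsequence that converges to some $\omega$, and the numbers $s_0(i)$, $i\le r_0-2$, of that $\omega$ are values of $Y_0$. So (\ref{zeta}) implies
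$$\zeta^{h_j+s_j(i)}=1\qquad\hbox{for all large }j\hbox{ and all }i\le r_j-2 .$$
For large $j$, define a function on the $j$-th tower to be $\zeta^t$ on level $t$. The last equality says that these functions agree with one another. They define an eigenfunction of $T$ with eigenvalue $\zeta$. By weak mixing, $\zeta=1$.

\medskip
This proves (B), and $\sigma$ is free by Theorem 3. Since $T_0$ has simple spectrum, it is unitarily equivalent to multiplication by $z$ in $L_2(\sigma)$. Theorem 1 follows. $\Box$

\medskip
{\bf Unbounded constructions.} The conclusion of Theorem 1 also holds for every rank-one construction of finite measure that contains arbitrarily long runs of stages of Chacon's map, classical or modified. The remaining stages are arbitrary. Indeed, the corresponding constant sequence $\omega$ is a limit sequence. Lemma 7 and the proof that $p=q$ apply to $\Lambda=\{\omega\}$. The function $Y_0$ takes the values 0 and 1, so (\ref{rot}) gives $\zeta=1$. For the same reason $|F_{0,1}(z)|<1$ on $\T\setminus\{1\}$, so $T$ is weakly mixing.

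\section{Exchanges of three intervals}

We prove Theorem 2. Let $R$ be the rotation by $\alpha$, let $f=1+{\bf 1}_{[0,\beta)}$, and let $q_n$ be the denominators of the convergents of $\alpha$. Write $\|\cdot\|$ for the distance to $\Z$. We have $\|m\alpha\|\ge c_0/|m|$ for $m\ne0$, and the ratios $q_{n+1}/q_n$ are bounded.

\medskip
{\bf The limits.} Fix $t\geq 1$. Let $N$ be $q_n$, $q_{n+t}$ or $q_{n+t}\pm q_n$, and let $c_N$ be an integer nearest to $N\int f$. The Denjoy--Koksma inequality, $|S_{q_n}f-q_n\int f|\le2$, gives
$$|S_{kN}f-kc_N|\le5k .$$
By Lemma 1 and a diagonal argument, every sequence of indices $n$ has a subsequence along which $T^{-kc_N}\to F_k(T)$ for all $k$. Here $F_k$ is the generating function of the limit law, and $z^{5k}F_k$ is a polynomial of degree at most $10k$.

\medskip
{\bf Separation of jumps.} Put $\delta(L)=\min_{|m|\le L}\|\beta-m\alpha\|$. These numbers are positive and tend to zero, so $\delta(L+1)<\delta(L)$ for infinitely many $L$. For such $L$ the two minimizers $m\ne m'$ satisfy $\|(m-m')\alpha\|\le2\delta(L)$. Hence $\delta(L)\ge c_0/(4L+2)$.

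Fix $k$, and choose $n$ with $kq_n\le L<kq_{n+1}$. We obtain infinitely many $n$ for which the $2kq_n$ jumps of $S_{kq_n}f$ are $c_1/q_n$-separated, where $c_1>0$ depends only on $k$ and $\alpha$. Call these $n$ {\it good for} $k$. Each jump equals $\pm1$, and the function takes values among $10k+1$ consecutive integers. So at least $q_n/5$ jumps occur between the same two consecutive values. Each of these values is then taken on a set of measure at least $c_1/10$. Thus for every $k$ there is a limit in which {\it $F_k$ has two consecutive nonzero coefficients}.

\medskip
{\bf Continuity and condition} (B). An eigenvalue $\zeta$ of $T$ satisfies $|F_1(\zeta)|=1$. Taking $F_1$ with two consecutive nonzero coefficients, we get $\zeta=1$. Since $T$ is ergodic, the spectral type of $T_0$ is continuous.

In (\ref{circle}), choose a limit in which $F_k$ has nonzero coefficients at $y$ and $y+1$. Then $p$ divides both $qy$ and $q(y+1)$, so $p=1$. Symmetrically, $q=1$. Finally, (\ref{rot}) for the above $F_1$ gives $\zeta=1$.

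\medskip
{\bf Condition} (A). Put $v(N)=\Var S_Nf$. For $a>b>0$ we have
$$2v(a)+2v(b)-v(a+b)-v(a-b)=\int|S_bf\circ R^a-S_bf|^2 .$$
By the spectral theorem for $R$, this follows from the identity
$$2|1-x|^2+2|1-y|^2-|1-xy|^2-|1-x\bar y|^2=|1-x|^2|1-y|^2\qquad(x,y\in\T).$$
Take $a=kq_{n+t}$ and $b=kq_n$, with $n$ good for $k$. The quantity $q_n\|q_{n+t}\alpha\|$ is at most $2^{-\lfloor t/2\rfloor}$. For fixed $t$ it is bounded away from zero.

So for large $t$ the rotation $R^a$ moves points by less than the distance between the jumps of $S_bf$. The right side then equals $2k^2q_n\|q_{n+t}\alpha\|$. Let $n\to\infty$ along a subsequence. The left side becomes a fixed integer combination of the variances of four limit laws, and its value is positive and tends to zero as $t\to\infty$. Hence there are infinitely many distinct functions $F_k$. Lemma 6, applied to $z^{5k}F_k$, gives (A).

Theorem 2 now follows from Theorem 3. $\Box$

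\section{Related Problems}

1. For the stochastic Chacon maps of \cite{R1}, the weak closure described there gives $\dim{\cal L}_1\le3$, so Theorem 3 does not apply. Do their high symmetric powers have infinite multiplicity?

\medskip\noindent
2. Which weakly mixing constructions with bounded cuts and unbounded spacers have a free spectral type?

\medskip\noindent
3. Is the spectral type free for every weakly mixing exchange of three intervals?

\end{document}
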